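\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
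\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bF}{\mathbf F}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\Form}{\mathcal F\mathrm{orm}}
\newcommand{\Cat}{\mathcal C\mathrm{at}}
\newcommand{\Sp}{\mathcal S\mathrm p}
\newcommand{\Ab}{\mathcal A\mathrm b}
\newcommand{\Kb}{\mathrm K_b}
\newcommand{\Chb}{\mathrm{Ch}_b}
\newcommand{\Dp}{\mathrm D^p}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Pn}{Pn}
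\DeclareMathOperator{\nat}{nat}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{Higher $K$-theory of forms: from derived categories back to chain complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that complicial exact form categories, localised at the derived equivalences, are equivalent to the $\infty$-category of modules over the Burnside Poincar\'e category of the integers. No hypothesis is made at the prime $2$. This characterises the Poincar\'e $\infty$-categories with a classical model, and shows that each is a Verdier quotient of the bounded complexes over an additive form category. As an application, we determine all natural stable operations on the classical Grothendieck-Witt spectrum.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
There are two general frameworks for hermitian $K$-theory in which $2$ need not be invertible. The first is due to Schlichting \cite{Sch21}, \cite{Sch24}, and continues the work of Karoubi and Quillen. Its input is an exact category with weak equivalences, a duality, and an abelian group of forms on each object. The second is due to Calm\`es-Dotto-Harpaz-Hebestreit-Land-Moi-Nardin-Nikolaus-Steimle \cite{CD23}, \cite{CD25}, following Lurie. Its input is a Poincar\'e $\infty$-category, in which the forms on an object make up a spectrum and all structure is given up to coherent homotopy. Marlowe and Schlichting \cite{MS24} attach a derived Poincar\'e category to every complicial exact form category, and prove that the two have the same Grothendieck-Witt spectrum.

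This comparison goes in one direction. It does not say which Poincar\'e categories have a classical model, which Poincar\'e functors come from form functors, or what is lost on passing to the derived category. Without forms, such questions have a familiar answer: dg categories are the same thing as stable $\infty$-categories with an action of the perfect derived category $\Dp(\Z)$ \cite{Shi07}, \cite{Coh13}. With forms there are two new difficulties. A spectrum-valued functor has to be replaced by one with values in abelian groups, whose polarisation is represented on the nose. Moreover, $\Dp(\Z)$ carries many multiplicative Poincar\'e structures, so that one must first find out what linearity over $\Z$ should mean.

The structure we need is the following. For a finitely generated free abelian group $P$, let
\begin{equation}\label{burnside}
Q^b(P)=\{(b,\lambda)\mid b\text{ a symmetric bilinear form on }P,\ \lambda\in P^\vee,\ b(x,x)\equiv\lambda(x)\bmod 2\}.
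\end{equation}
A nondegenerate form of this kind is a unimodular lattice with a characteristic vector. The derived Poincar\'e category $\cZ=(\Dp(\Z),\Phi^b)$ is the \emph{Burnside Poincar\'e category}. It is a commutative algebra in the $\infty$-category $\Cat^p$ of Poincar\'e categories. Write $\Form$ for the ordinary category of complicial exact form categories with weak equivalences and strong duality, and $W$ for the class of form functors inducing an equivalence of derived Poincar\'e categories. Our main result (Theorem \ref{main}) is that a $\cZ$-action is exactly what distinguishes the two frameworks.

\begin{introthm}\label{thm1}
The derived Poincar\'e category of an object of $\Form$ is naturally a $\cZ$-module, and the resulting functor induces an equivalence of $\infty$-categories
\[
\Form[W^{-1}]\xrightarrow{\ \simeq\ }\Mod_{\cZ}(\Cat^p).
\]
\end{introthm}

Thus every $\cZ$-linear Poincar\'e functor is induced by a zig-zag of form functors, and the homotopy theory of form categories has all limits and colimits. On objects, we obtain the following.

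\begin{introcor}
For a Poincar\'e $\infty$-category $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is the derived Poincar\'e category of an object of $\Form$;
\item $X$ admits the structure of a $\cZ$-module;
\item $X$ is a Poincar\'e-Verdier quotient of $\Kb(\cA)$, for an additive form category $\cA$ with strict duality.
\end{enumerate}
\end{introcor}

This applies, for instance, to the homotopy symmetric and homotopy quadratic structures on the perfect complexes of any derived scheme or stack (Example \ref{examples}). Theorem \ref{thm1} also lets us solve a problem about the classical theory as a whole, for which a comparison of individual spectra is not enough (Theorem \ref{operations}).

\begin{introthm}\label{thm2}
The spectrum of natural endomorphisms of Schlichting's functor $\GW:\Form\to\Sp$ is equivalent to $\GW(\cZ)$. The operations of degree zero form a free abelian group of rank three, and each is the tensor product with a virtual unimodular lattice equipped with a characteristic vector.
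\end{introthm}

The same argument shows that the equivalence of \cite{MS24} is determined, up to contractible choice, by its effect on spaces of forms.

\subsubsection*{Relation to other work}
The closest results are those of \cite{MS24}, which we use, and the comparison for additive form categories by Hebestreit and Steimle \cite{HS21}. Both start from a strict model and compute its Grothendieck-Witt theory, whereas we construct strict models and control their moduli. Our models have nontrivial weak equivalences: we do not claim that every $\cZ$-module is the bounded derived category of an exact form category. The Burnside structure appears in work of Dotto and Ogle \cite{DO19} and in \cite{CD23}. For the multiplicative theory of Grothendieck-Witt spectra, see \cite{CD26}.

The proof draws on three known ideas. The first is the flattening of a simplicial category due to Dwyer and Kan \cite{DK87}, which we index by a poset in the manner of Segal's unravelling \cite{Seg68}. The second is the left adjoint to the inclusion of Poincar\'e categories into hermitian categories \cite[\S7.3]{CD23}. The third is Hinich's criterion for a localisation \cite{Hin16}. The main new step is a flattening of simplicial \emph{quadratic} functors, with no higher homotopy left over. It destroys the duality. We therefore rigidify hermitian categories first, and then restore the duality by a strict version of the left adjoint.

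\subsubsection*{A note on organisation}
In \S\ref{linearity} we construct the action of $\cZ$ and study linear quadratic functors. Hermitian categories are rigidified in \S\ref{hermitian} and Poincar\'e categories in \S\ref{poincare}, where we prove Theorem \ref{thm1} and its corollary. Theorem \ref{thm2} is proved in \S\ref{spectra}. Appendix \ref{app} contains the formal facts about localisations that we use.

\subsection{Notation and conventions}
Limits and colimits are $\infty$-categorical unless stated otherwise, and classifying spaces of large categories are formed in a larger universe. We write $\Cat^\st$, $\Cat^h$ and $\Cat^p$ for the $\infty$-categories of small stable, hermitian and Poincar\'e $\infty$-categories, which need not be idempotent complete. A subcategory of a stable category is \emph{thick} if it is stable and closed under retracts. Quadratic functors are denoted $Q$ when valued in abelian groups and $\Phi,\Psi$ when valued in spectra. We write $f^\bullet$ for $Q(f)$, $f_!$ for left Kan extension along $f^\op$, $\hom$ for mapping spectra, and $H$ for the Eilenberg-Mac\,Lane functor.

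\section{From additivity to linearity}\label{linearity}
We recall what is needed from both frameworks, and then explain why derived Poincar\'e categories are modules over $\cZ$.

\subsection{Recollections on form categories}
A \emph{hermitian additive category} $(\cA,Q)$ is a small additive category with a quadratic functor $Q:\cA^\op\to\Ab$. This means that $Q(0)=0$ and that the polarisation
\[
B(x,y)=\ker\bigl(Q(x\oplus y)\to Q(x)\oplus Q(y)\bigr)
\]
is biadditive. There is a symmetry $\sigma$ on $B$, and there are natural maps $\tau:B(x,x)\to Q(x)$ and $\rho:Q(x)\to B(x,x)$ with $\rho\tau=1+\sigma$. A morphism is an additive functor $F$ together with a natural transformation $Q\to Q'F$.

In an \emph{exact form category} the category is exact, $B$ is identified with $\Hom(-,\D-)$ for an exact duality $(\D,\eta)$, and every conflation $x\rightarrowtail y\twoheadrightarrow z$ gives an exact sequence
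\begin{equation}\label{lex}
0\to Q(z)\to Q(y)\to Q(x)\oplus B(y,x).
\end{equation}
For the split exact structure the last condition is automatic, and one speaks of an \emph{additive form category}. We do not require $\eta$ to be invertible. The duality is \emph{strict} if $\eta$ is the identity.

An object of $\Form$ is an exact form category with a class $w$ of weak equivalences containing $\eta$, and with an action of the bounded complexes of finitely generated free abelian groups compatible with conflations, $w$ and $\D$. Morphisms are the nonsingular exact form functors. They need not commute with the action. This is the category $\mathrm{wCompFormCat}$ of \cite[Rem.\ 2.1.8]{MS24}.

For an exact form category $\cA$, the category $\Chb(\cA)$ carries the quadratic functor
\[
Q_\ch(X)=\{(\xi,\varphi)\mid \xi\in Q(X_0),\ \varphi:X\to\D X\text{ symmetric},\ d_1^\bullet\xi=0,\ \rho\xi=\varphi_0\}.
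\]

\begin{theorem}[{\cite{MS24}}]\label{MS}
Let $\cE\in\Form$, with Dwyer-Kan localisation $\gamma:\cE\to L_w(\cE)$.
\begin{enumerate}
\item $L_w(\cE)$ is stable, and its cofibre sequences are, up to equivalence, the images of conflations. Every weak equivalence is a composite of an inflation with acyclic cokernel and a deflation with acyclic kernel.
\item Let $Q^{\Delta^\bullet}(x)=Q(\Delta^\bullet\otimes x)$, let $P_2$ denote quadratic approximation, and let $\pi:L_{\mathrm{Frob}}(\cE)\to L_w(\cE)$ be the functor from the localisation at the Frobenius equivalences. Then $\mathbf RQ=\pi_!P_2Q^{\Delta^\bullet}$ is initial among quadratic functors $\Psi$ with a map $HQ\to\gamma^*\Psi$. The pair $(L_w(\cE),\mathbf RQ)$ is Poincar\'e, with duality induced by $\D$, and defines a functor $\Form\to\Cat^p$.
\item If $\cA$ is an exact form category with $\eta$ invertible, then the map $HQ\to(P_2Q_\ch^{\Delta^\bullet})|_{\cA}$ is an equivalence.
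\item There is a natural equivalence $\GW(\cE)\simeq\GW(L_w(\cE),\mathbf RQ)$, extending an equivalence between the classifying space of nondegenerate forms in $\cE$ and $\Pn(L_w(\cE),\mathbf RQ)$.
\end{enumerate}
\end{theorem}

These are proved in Appendix A.1, \S\S2.4--2.6, \S2.7 and \S\S3--4 of \cite{MS24}, respectively. The universal property in (ii) holds because $Q^{\Delta^\bullet}$ is the left Kan extension of $Q$ to $L_{\mathrm{Frob}}(\cE)$ \cite[Cor.\ 2.4.8]{MS24}.

\subsection{Hermitian and Poincar\'e $\infty$-categories}
\begin{recollection}\label{CDH}
By \cite[\S\S5--6]{CD23}, the $\infty$-categories $\Cat^p$, $\Cat^h$ and $\Cat^\st$ are complete, cocomplete and closed symmetric monoidal. The functors $\Cat^p\to\Cat^h\to\Cat^\st$ are symmetric monoidal and preserve limits and colimits. The second is a cartesian and cocartesian fibration with fibres $\Fun^q(\cC)$ and transport functors $f_!\dashv f^*$.

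A hermitian functor $\bigotimes_i(\cC_i,\Phi_i)\to(\cC,\Phi)$ consists of a functor $F$, exact in each variable, and a natural map $\bigotimes_i\Phi_i(x_i)\to\Phi(F(x_1,\dots,x_n))$. The polarisation and the linear part of a tensor product are the tensor products of those of the factors \cite[Prop.\ 5.1.3]{CD23}. The unit corepresents the space of objects with a form on $\Cat^h$, and the space $\Pn$ of Poincar\'e objects on $\Cat^p$.
\end{recollection}

\begin{recollection}\label{extension}
An additive $\infty$-category $\cA$ has a stable envelope $\Stab(\cA)$, which is $\Kb(\cA)$ if $\cA$ is an ordinary category. Exact functors out of $\Stab(\cA)$ are the same as additive functors out of $\cA$. Restriction also identifies $\Fun^q(\Stab(\cA))$ with the reduced functors $\cA^\op\to\Sp$ having biadditive polarisation \cite[Th.\ 2.19]{BGMN22}. For a hermitian additive category, we write $\widehat Q$ for the extension of $HQ$, and put
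\[
\bK(\cA,Q)=(\Kb(\cA),\widehat Q).
\]
\end{recollection}

Call a hermitian functor $f:(\cC,\Phi)\to(\cD,\Psi)$ a \emph{projection} if $\cC\to\cD$ is a Verdier projection and $f_!\Phi\to\Psi$ is an equivalence. Projections are closed under composition. The cofibre of any map $X'\to X$ in $\Cat^h$ receives a projection from $X$. Conversely, a projection with kernel $\cN$ is the cofibre of $(\cN,0)\to X$. If $f$ is a Verdier projection, then $f^*$ is fully faithful, so that $(\cC,f^*\Psi)\to(\cD,\Psi)$ is a projection. The Poincar\'e functors which are projections are the Poincar\'e-Verdier projections \cite[\S1.1]{CD25}.

\subsection{The Burnside action}
For an abelian group $V$, write $\mathsf P(V)=J/J^3$, where $J$ is the augmentation ideal of the group ring $\Z[V]$. It receives the universal map of degree at most two from $V$ that preserves zero, and
\[
\mathsf P(V\oplus V')=\mathsf P(V)\oplus\mathsf P(V')\oplus(V\otimes V').
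\]
Hence, for $x$ in an additive category, the functor
\[
Q_x=\mathsf P(\Hom(-,x))
\]
is quadratic and corepresents evaluation at $x$ among quadratic functors.

Let $\bF$ be the category of finitely generated free abelian groups. The map $Q_\Z\to Q^b$ given by $\lambda\mapsto(\lambda\otimes\lambda,\lambda)$ is an isomorphism on polarisations. At $P=\Z$ it takes the basis given by $\lambda=\pm1$ to the basis $(1,\pm1)$. It is therefore an isomorphism.

\begin{construction}\label{action}
Hermitian additive categories form a symmetric monoidal $(2,1)$-category. A map out of a tensor product is a multiadditive functor $F$ with a natural map $\bigotimes_i Q_i(x_i)\to Q(F(x_1,\dots,x_n))$, and the tensor product is constructed by generators and relations. The unit is $(\bF,Q^b)$, because $\bF$ is free on the object $\Z$ and $Q^b$ is free on a form on $\Z$.

Apply Recollection \ref{extension} in each variable. Since maps from a connective functor to a discrete one are determined on $\pi_0$, the multimorphisms just described are exactly the hermitian functors $\bigotimes_i\bK(\cA_i,Q_i)\to\bK(\cA,Q)$ which carry $\prod_i\cA_i$ into $\cA$. Thus $\bK$ is lax symmetric monoidal. In particular $\cZ=\bK(\bF,Q^b)$ is a commutative algebra, and $\bK$ lifts canonically to
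\[
\Cat^h_\Z:=\Mod_\cZ(\Cat^h).
\]
From now on $\bK$ denotes this lift. We also put $\Cat^\st_\Z=\Mod_{\Dp(\Z)}(\Cat^\st)$.
\end{construction}

\begin{lemma}\label{linear}
\leavevmode
\begin{enumerate}
\item The functor $\Cat^h_\Z\to\Cat^\st_\Z$ is a cartesian and cocartesian fibration. Its fibres $\Fun^q_\Z(\cC)$ are stable and presentable. The forgetful functors $\Fun^q_\Z(\cC)\to\Fun^q(\cC)$ are conservative and commute with limits, colimits, $f_!$ and $f^*$.
\item For $X\in\Cat^h_\Z$ and a thick subcategory $\cN$, the projection $X\to X/\cN$ lifts to $\Cat^h_\Z$, where it is the universal map annihilating $\cN$.
\item $\cZ$ is a commutative algebra in $\Cat^p$, and $\Cat^p_\Z:=\Mod_\cZ(\Cat^p)$ is the pullback $\Cat^h_\Z\times_{\Cat^h}\Cat^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
By its universal property, the external tensor product of quadratic functors preserves colimits in each variable and commutes with the functors $f_!$. So $\Fun^q(\cC)$ is tensored over $\Fun^q(\Dp(\Z))$, and the fibre in (i) is the $\infty$-category of $\Phi^b$-modules in it. For linear $f$, the functor $f_!$ respects this tensoring and $f^*$ does so laxly. Both therefore lift to modules, which proves (i).

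The subcategory $\cN$ is a submodule, since $\Dp(\Z)$ is generated by its unit. For (ii), take the cofibre of $(\cN,0)\to X$ in $\Cat^h_\Z$, which is computed in $\Cat^h$.

For (iii), note that $\cZ$ is Poincar\'e, and that its unit map is a Poincar\'e functor because the form $(1,1)$ on $\Z$ is nondegenerate. Let $X$ be a $\cZ$-module which is Poincar\'e. The image of the Poincar\'e functor $X\to\cZ\otimes X$ generates, and its composite with the action is the identity. Hence the action preserves the duality on generators, and so everywhere. This applies in particular to $X=\cZ$.
\end{proof}

\subsection{Linear quadratic functors}
For $\cC\in\Cat^\st_\Z$ and $x\in\cC$, let $f_x:\Dp(\Z)\to\cC$ be the functor $-\otimes x$, and put $\Phi_x=(f_x)_!\Phi^b$. For a linear functor $f$ we have $f_!\Phi_x\simeq\Phi_{f(x)}$.

\begin{lemma}\label{free}
The object $\Phi_x$ corepresents evaluation at $x$ on $\Fun^q_\Z(\cC)$. If $\hom(y,x)$ is connective, then so is $\Phi_x(y)$. If $\cA$ is an additive category with torsion-free morphism groups and $x\in\cA$, then the canonical map $\Phi_x\to\widehat{Q_x}$ on $\Kb(\cA)$ is an equivalence.
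\end{lemma}
\begin{proof}
As $\cZ$ is the free module on the unit, $\Map(\cZ,(\cC,\Phi))$ is the space of objects with a form. Taking fibres over $x\in\cC^\simeq$ gives $\Map(\Phi_x,\Phi)\simeq\Omega^\infty\Phi(x)$.

A map $y\to P^\vee\otimes x$ is the same as a $\Z$-linear map $P\to\hom(y,x)$. The pointwise formula for Kan extensions therefore reads
\[
\Phi_x(y)\simeq N(\hom(y,x)),\qquad N(V)=\colim_{P\to V,\ P\in\Dp(\Z)}\Phi^b(P^\vee).
\]
The functor $N$ preserves filtered colimits, and it is $H\mathsf P$ on $\bF$. Being quadratic on $\Dp(\Z)$, it preserves finite geometric realisations there \cite[Prop.\ 2.15]{BGMN22}. A connective complex is a filtered colimit of finite realisations of objects of $\bF$, which gives the second claim. A torsion-free group $V$ is a filtered colimit of objects of $\bF$, so that $N(V)=H\mathsf P(V)$. This gives the third.
\end{proof}

A \emph{ringoid} is a small category enriched in abelian groups. We call it \emph{flat} if its morphism groups are torsion-free. An \emph{animated ringoid} is a set $S$ of objects together with an associative algebra $R$ in connective $\Z$-module spectra graded by $S\times S$; see \cite{GH15}. These form an $\infty$-category $\mathrm{AniRgd}$ over the category of sets, in which ringoids are a full subcategory.

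Inside $\Mod(R)$, let $\Add(R)$ and $\Perf(R)$ be the additive and the stable subcategory generated by the representable modules, without adding retracts. Then $\Perf(R)=\Stab(\Add(R))$. By the enriched Yoneda lemma \cite{Hin20}, linear functors $\Perf(R)\to\cC$ extending a given map $S\to\cC^\simeq$ are the same as algebra maps from $R$ to the $S\times S$-graded algebra $\End_\cC(S)$ of mapping spectra. For a ringoid, $\Perf(R)=\Kb(\Add(R))$. The linear structure agrees with that of Construction \ref{action}, since both extend the essentially unique action of $\bF$ on the ordinary additive category $\Add(R)$.

By Lemma \ref{free}, the $\Phi_x$ with $x\in\Add(R)$ are compact generators of $\Fun^q_\Z(\Perf(R))$, with connective mapping spectra. Hence this category has a $t$-structure for which evaluation at each $x\in\Add(R)$ is $t$-exact. The words \emph{connective} and $\tau_{\ge0}$ refer to this $t$-structure. Restriction along a map of animated ringoids is $t$-exact.

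\section{Rigidifying hermitian categories}\label{hermitian}
Let $\cH$ be the ordinary category of triples $(R,Q,\cN)$, where $R$ is a ringoid, $Q$ is a quadratic functor on $\Add(R)$, and $\cN\subset\Perf(R)$ is thick. A morphism is a map $f$ of ringoids with $f(\cN)\subset\cN'$, together with a map $Q\to f^*Q'$. When $R$ is additive we identify quadratic functors on $R$ and on $\Add(R)$. Lemma \ref{linear} gives a functor
\[
\Pi:\cH\to\Cat^h_\Z,\qquad(R,Q,\cN)\mapsto\bK(\Add(R),Q)/\cN.
\]
We call a functor $\cC\to\cX$ a \emph{presentation} if, for every finite poset $K$, the fibres of $\Fun(K,\cC)\to\Fun(K,\cX)$ are weakly contractible. Presentations are localisations, and are stable under pullback and composition (Lemma \ref{pres}). In this section we show that $\Pi$ is a presentation. We begin with connective models, and then make first the ringoid and afterwards the quadratic functor discrete.

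\subsection{Connective models}
Let $\cP$ be the $\infty$-category of triples $(R,\Phi,\cN)$, with $R$ an animated ringoid, $\Phi\in\Fun^q_\Z(\Perf(R))$ connective, and $\cN$ thick. We write $\Pi$ also for the functor $(R,\Phi,\cN)\mapsto(\Perf(R),\Phi)/\cN$, and for its composite with the evident functors into $\cP$ below.

\begin{lemma}\label{big}
Let $(\cC,\Psi)\in\Cat^h_\Z$, and let $S\to\cC^\simeq$ be a map from a set which is surjective on components. Put $R=\tau_{\ge0}\End_\cC(S)$, and let $p:\Perf(R)\to\cC$ be the induced functor. Then $(\Perf(R),\tau_{\ge0}p^*\Psi)\to(\cC,\Psi)$ is a projection.
\end{lemma}
\begin{proof}
The functor $\Add(R)\to\cC$ is an equivalence of additive $\infty$-categories. Exact functors out of $\Perf(R)$ are thus the additive functors out of $\cC$. Such a functor is exact on $\cC$ precisely when its extension annihilates the total cofibres, formed in $\Perf(R)$, of the pushout squares of $\cC$. Hence $p$ is a Verdier projection.

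By Recollection \ref{extension}, the quadratic functor underlying $p_!\tau_{\ge0}p^*\Psi$ is $P_2(\tau_{\ge0}\Psi)$, where the truncation is now objectwise on $\cC$. It remains to see that $P_2(\tau_{<0}\Psi)=0$. For a reduced functor $G$ we have $P_2G=\colim_nT_2^nG$, where
\[
T_2G(x)=\Omega\fib\bigl(G(\Omega x)\to B_G(\Omega x,\Omega x)\bigr)
\]
\cite[Cons.\ 1.1.26]{CD23}. If the values of $G$ are $m$-truncated, then those of $T_2G$ are $(m-1)$-truncated. The colimit therefore vanishes.
\end{proof}

\begin{proposition}\label{connective}
The functor $\Pi:\cP\to\Cat^h_\Z$ is a presentation.
\end{proposition}
\begin{proof}
Fix a diagram $X=(\cC,\Psi):K\to\Cat^h_\Z$. Let $\cP_{/X}$ be the $\infty$-category of $K$-diagrams of pairs $(R,\Phi)$, with $\Phi$ connective, equipped with a map $(\Perf(R),\Phi)\to X$. By Lemma \ref{linear}(ii), the fibre $\cP_X$ is the full subcategory on which this map is objectwise a projection.

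Taking sets of objects gives a functor from $\cP_{/X}$ to diagrams of sets $S$ over $\cC^\simeq$. By the universal properties of $\Perf$ and of connective covers, it has the right adjoint
\[
T(S)=(\tau_{\ge0}\End_\cC(S),\tau_{\ge0}p^*\Psi).
\]
Choose a set $O_k$ of representatives for the objects of each $\cC_k$. The free diagram $S_0(k)=\coprod_{j\le k}O_j$ maps to $\cC^\simeq$, surjectively on components. For $P\in\cP_X$ with diagram of objects $S$, we obtain natural maps
\[
P\longrightarrow T(S\sqcup S_0)\longleftarrow T(S_0).
\]
All three terms lie in $\cP_X$ by Lemma \ref{big}. The identity of $\cP_X$ is thus homotopic to a constant map.
\end{proof}

\subsection{Flattening ringoids}
Let $I$ be the poset of nonempty finite subsets of $\mathbb N$. Each of these is totally ordered, which gives a functor $I\to\Delta$. For a simplicial object $Y_\bullet$ we write $Y_i$ for its value at $i\in I$, so that $i\subset j$ induces $Y_j\to Y_i$.

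The functor $I^\op\to\Delta^\op$ is cofinal. Indeed, order $\mathbb N\times[n]$ by declaring $(a,b)<(a',b')$ if $a<a'$ and $b\le b'$. This poset is directed, and $I\times_\Delta\Delta_{/[n]}$ is its poset of nonempty finite chains, which is therefore weakly contractible.

\begin{construction}
Let $R_\bullet$ be a simplicial ringoid, by which we always mean one with a constant set $S$ of objects. The ringoid $R^\flat$ has objects $I\times S$ and morphisms
\[
R^\flat((i,x),(j,y))=\begin{cases}R_i(x,y)&\text{if }i\subset j,\\0&\text{otherwise.}\end{cases}
\]
The composite of $f\in R_i(x,y)$ and $g\in R_j(y,z)$ is $(g|_i)\circ f$. For a constant simplicial ringoid $R$ we write $R[I]$ instead of $R^\flat$.
\end{construction}

\begin{lemma}\label{flatten}
There is a natural map $R^\flat\to|R_\bullet|$ of animated ringoids over $I\times S\to S$, for which $\Perf(R^\flat)\to\Perf(|R_\bullet|)$ is a Verdier projection.
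\end{lemma}
\begin{proof}
Let $\mathcal L$ be the $\infty$-category of families $M_i\in\Mod(R_i)$ with coherent $R_j$-linear maps $M_j\to M_i$ for $i\subset j$. This is the lax colimit of the categories $\Mod(R_i)$ over $I^\op$. The functor $M\mapsto M_j(y)$ is corepresented by the family $G_{j,y}$ which is $R_i(-,y)$ for $i\subset j$ and zero otherwise. The $G_{j,y}$ are compact generators, and their mapping spectra are the discrete groups defining $R^\flat$. Thus $\mathcal L\simeq\Mod(R^\flat)$.

The families for which all maps $M_j\to M_i$ are equivalences form the right orthogonal of the cofibres of the maps $1_x:G_{i,x}\to G_{j,x}$. They also form the limit of the $\Mod(R_i)$ along restriction. The universal property of $\Perf$ shows that it preserves weakly contractible colimits of algebras on a fixed set of objects. By cofinality, this limit is therefore $\Mod(|R_\bullet|)$.

The left adjoint $\mathcal L\to\Mod(|R_\bullet|)$ is the canonical functor from the lax colimit to the colimit. It is natural in $R_\bullet$ and takes $G_{j,y}$ to the module represented by $y$, so it defines the required map. It identifies $\Mod(|R_\bullet|)$ with the Ind-category of the quotient of $\Perf(R^\flat)$ by the above cofibres. That quotient thus embeds fully faithfully in $\Perf(|R_\bullet|)$, and its image contains the generators.
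\end{proof}

Let $cR_\bullet\to R_\bullet$ be the diagonal of the simplicial resolution given by the comonad which replaces each morphism group by the free abelian group on its elements. It is a natural weak equivalence. So $R^\natural=(cR_\bullet)^\flat$ is a flat ringoid with a natural map $\varepsilon:R^\natural\to|R_\bullet|$ inducing a Verdier projection. If $R_\bullet$ is constant, then $\varepsilon$ is an ordinary map of ringoids.

\begin{proposition}\label{Pflat}
Let $\cP_\fl\subset\cP$ be the full subcategory of triples in which $R$ is a flat ringoid. Then $\Pi:\cP_\fl\to\Cat^h_\Z$ is a presentation.
\end{proposition}
\begin{proof}
We first claim that realisation, from simplicial ringoids to $\mathrm{AniRgd}$, is a presentation. Fix a $K$-diagram of sets $S$. The $K$-diagrams of ringoids with objects $S$ form a many-sorted variety, with a sort for each $k\in K$ and each pair of elements of $S(k)$. A free object has as its value at $k$ the free ringoid on the generators placed at the $j\le k$. The same description holds for diagrams of animated ringoids, since tensor algebras on free abelian groups are discrete. Lemma \ref{rectify} now gives the claim.

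Let $\cP_s$ be the pullback of $\cP$ to simplicial ringoids. By Lemma \ref{pres}(ii) and Proposition \ref{connective}, $\Pi:\cP_s\to\Cat^h_\Z$ is a presentation. Let $u:\cP_\fl\to\cP_s$ be the inclusion of constant objects, and define
\[
v:\cP_s\to\cP_\fl,\qquad(R_\bullet,\Phi,\cN)\mapsto(R^\natural,\varepsilon^*\Phi,\varepsilon^{-1}\cN).
\]
As $(\Perf(R^\natural),\varepsilon^*\Phi)\to(\Perf(|R_\bullet|),\Phi)$ is a projection, $\varepsilon$ induces an equivalence $\Pi v\simeq\Pi$. It also gives a natural transformation $vu\to1$ inverted by $\Pi$. We conclude by Lemma \ref{pres}(iii).
\end{proof}

\subsection{Flattening quadratic functors}
Define $s\cH$ as we did $\cH$, but with a simplicial quadratic functor $Q_\bullet$. It maps to $\cP$ by $(R,Q_\bullet,\cN)\mapsto(R,|\widehat Q_\bullet|,\cN)$.

\begin{proposition}\label{sH}
The functor $\Pi:s\cH\to\Cat^h_\Z$ is a presentation.
\end{proposition}
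\begin{proof}
Let $s\cH_\fl$ be the full subcategory on which $R$ is flat. We show that $s\cH_\fl\to\cP_\fl$ is a presentation. Fix a $K$-diagram $(R_k,\cN_k)$, with transition maps $f_{kl}$. The families of quadratic functors $Q_k$ on $\Add(R_k)$, with compatible maps $Q_k\to f_{kl}^*Q_l$, form a variety $\cV$ with sorts $(k,x)$, $x\in\Add(R_k)$. Let $\cX$ be the corresponding $\infty$-category of families of connective linear quadratic functors.

The free object of $\cV$ on the sort $(k,x)$ is $Q_{f_{kl}x}$ at $l\ge k$, and zero elsewhere. The object of $\cX$ corepresenting evaluation at $(k,x)$ is $\Phi_{f_{kl}x}$ at $l\ge k$, and zero elsewhere. By Lemma \ref{free}, the functor $Q\mapsto\widehat Q$ takes the former to the latter. It also preserves finite sums. So Lemma \ref{rectify} applies.

With Proposition \ref{Pflat}, this shows that $s\cH_\fl\to\Cat^h_\Z$ is a presentation. The natural map $(R^\natural,\varepsilon^*Q_\bullet,\varepsilon^{-1}\cN)\to(R,Q_\bullet,\cN)$ in $s\cH$ is inverted by $\Pi$, and its source lies in $s\cH_\fl$. Lemma \ref{pres}(iii) finishes the proof.
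\end{proof}

It remains to absorb the simplicial direction of $Q_\bullet$ into the category. This is where we use that any two elements of $I$ have a least upper bound.

\begin{construction}
Let $R$ be a ringoid, $\cA=\Add(R)$ and $\cA[I]=\Add(R[I])$. Let $p:\cA[I]\to\cA$ send $(i,x)$ to $x$. For $k\in I$, the functor $\iota_k:x\mapsto(k,x)$ is a section of $p$. It has a left adjoint $\pi_k$, which sends $(i,x)$ to $x$ if $i\subset k$ and to $0$ otherwise. For $k\subset k'$ there are compatible natural projections $p\to\pi_{k'}\to\pi_k$.

Let $\mathrm{Tw}(I)$ be the poset of pairs $k\subset l$ in $I$, with $(k,l)\le(k',l')$ if $k\subset k'\subset l'\subset l$. For a simplicial quadratic functor $Q_\bullet$ on $\cA$, define a quadratic functor on $\cA[I]$ by the ordinary colimit of abelian groups
\begin{equation}\label{Qflat}
Q^\flat(z)=\colim_{(k,l)\in\mathrm{Tw}(I)}Q_l(\pi_kz).
\end{equation}
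\end{construction}

\begin{lemma}\label{discrete}
The colimit \eqref{Qflat} is also a colimit in spectra. For $z=\bigoplus_a(i_a,x_a)$, its value is
\[
Q^\flat(z)=\bigoplus_aQ_{i_a}(x_a)\oplus\bigoplus_{a<b}B_{i_a\cup i_b}(x_a,x_b).
\]
\end{lemma}
\begin{proof}
The diagram is a direct sum of diagrams of two kinds. The first is $Q_l(x_a)$ where $k\supset i_a$, and zero elsewhere. The second is $B_l(x_a,x_b)$ where $k\supset i_a\cup i_b$, and zero elsewhere. Each is thus the left Kan extension of a diagram depending only on $l$, from an upward closed subposet $T_m=\{(k,l)\mid m\subset k\}$.

The projection $T_m\to\{l\supset m\}^\op$ has the left adjoint $l\mapsto(m,l)$, so it is cofinal. Its target has the final object $m$. Both in abelian groups and in spectra, the colimit is therefore the value at $l=m$.
\end{proof}

\begin{theorem}\label{mainh}
The functor $\Pi:\cH\to\Cat^h_\Z$ is a presentation.
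\end{theorem}
\begin{proof}
The maps $p\to\pi_k$ give strict morphisms $(\cA[I],\pi_k^*Q_l)\to(\cA,Q_l)$, compatible as $(k,l)$ varies. Hence there are natural maps in $\Cat^h_\Z$
\[
\bK(\cA[I],Q^\flat)\longleftarrow\colim_{\mathrm{Tw}(I)}\bK(\cA[I],\pi_k^*Q_l)\longrightarrow\colim_{\mathrm{Tw}(I)}\bK(\cA,Q_l)\longrightarrow(\Kb(\cA),|\widehat Q_\bullet|).
\]
Since $\mathrm{Tw}(I)$ is weakly contractible, both colimits are computed in the fibres over the fixed underlying categories. The first map is an equivalence by Lemma \ref{discrete}. The last is an equivalence because $\mathrm{Tw}(I)\to I^\op\to\Delta^\op$ is cofinal.

The middle map is a projection. Indeed, $p$ induces a Verdier projection by Lemma \ref{flatten}. The adjunction $\pi_k\dashv\iota_k$ extends to bounded complexes and gives $\pi_k^*\simeq(\iota_k)_!$. As $\pi_k^*\widehat Q_l\to p^*\widehat Q_l$ restricts to the identity along $\iota_k$, its adjoint is the equivalence $p_!(\iota_k)_!\widehat Q_l\simeq\widehat Q_l$. Now pass to the colimit.

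It follows that the functor
\[
v:s\cH\to\cH,\qquad(R,Q_\bullet,\cN)\mapsto(R[I],Q^\flat,p^{-1}\cN)
\]
satisfies $\Pi v\simeq\Pi$. Let $u:\cH\to s\cH$ be the inclusion. For constant $Q_\bullet$, the projection above is induced by a strict map $Q^\flat\to p^*Q$, so we have a natural transformation $vu\to1$ inverted by $\Pi$. The theorem follows from Proposition \ref{sH} and Lemma \ref{pres}(iii).
\end{proof}

\section{Rigidifying Poincar\'e categories}\label{poincare}
Let $\cH^p\subset\cH$ be the subcategory of objects and morphisms which $\Pi$ sends into $\Cat^p_\Z$. By Theorem \ref{mainh}, Lemma \ref{linear}(iii) and stability under pullback,
\begin{equation}\label{Hp}
\Pi:\cH^p\to\Cat^p_\Z\quad\text{is a presentation.}
\end{equation}
An object of $\cH^p$ has a duality only after passing to the quotient. We now adjoin a strict duality freely, and enlarge $\cN$ so that the quotient does not change.

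\subsection{The metabolic envelope}
Call a hermitian functor $j:(\cC,\Phi)\to(\cD,\Psi)$ into a Poincar\'e category an \emph{envelope} if $j$ is fully faithful, $\Phi\simeq j^*\Psi$, the functor $\Psi$ vanishes on $\D j(\cC)$, and $j(\cC)$ and $\D j(\cC)$ together generate $\cD$ as a stable category.

By \cite[\S7.3]{CD23}, the inclusion $\Cat^p\to\Cat^h$ has a left adjoint $\Env$, given by the category of pairings $\mathrm{Pair}(\cC,\Phi^{[-1]})^{[1]}$. Its unit $x\mapsto(x,0,0)$ is an envelope.

\begin{lemma}\label{env}
\leavevmode
\begin{enumerate}
\item If $j:X\to Y$ is an envelope, then the induced Poincar\'e functor $\Env(X)\to Y$ is an equivalence.
\item If $X\to X'$ is a projection onto a Poincar\'e category, then so is its adjoint $\Env(X)\to X'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In any envelope of $X=(\cC,\Phi)$ we have
\[
\hom(jx,jy)\simeq\hom(\D jy,\D jx)\simeq\hom(x,y),\qquad\hom(jx,\D jy)\simeq B_\Phi(x,y),
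\]
and $\hom(\D jx,jy)\simeq B_\Psi(\D jx,\D jy)=0$. So $\Env(X)\to Y$ is fully faithful on generators, and its image contains generators. It is therefore an equivalence of stable categories with duality. The fibre of the map of quadratic functors then has zero polarisation, so it is exact. It vanishes on the generators, hence everywhere. This proves (i).

Suppose that $X'$ is Poincar\'e. Recall that $\Met(X')$ is the category of arrows $w\to x$, with quadratic functor $\fib(\Phi(x)\to\Phi(w))$. The functor $x\mapsto(0\to x)$ is an envelope, since the dual of $0\to x$ is the identity of $\D x$. The target functor $\Met(X')\to X'$ retracts it, and is a Poincar\'e-Verdier projection \cite[\S1.2]{CD25}. By (i), the counit $\Env(X')\to X'$ is thus a projection. Finally $\Env(X)\to\Env(X')$ is a projection, because $\Env$ and $\Cat^p\to\Cat^h$ preserve cofibres. Composing these gives (ii).
\end{proof}

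\begin{construction}\label{M}
Let $(\cA,Q)$ be a hermitian additive category. The objects of $M\cA$ are pairs $(x,y)$ of objects of $\cA$, thought of as the sum of $x$ and a formal dual of $y$. A morphism $(x,y)\to(x',y')$ is a triple
\[
(f,\beta,g)\in\Hom(x,x')\oplus B(x,y')\oplus\Hom(y',y),
\]
and composition is
\[
(f',\beta',g')(f,\beta,g)=\bigl(f'f,\ B(f,1)\beta'+B(1,g')\beta,\ gg'\bigr).
\]
A strict duality is given by $\D(x,y)=(y,x)$ and $\D(f,\beta,g)=(g,\sigma\beta,f)$. Put
\[
Q_M(x,y)=Q(x)\oplus\Hom(x,y),\qquad(f,\beta,g)^\bullet(\xi,a)=\bigl(f^\bullet\xi+\tau(B(1,af)\beta),\ gaf\bigr).
\]
Naturality of $\tau$ makes $Q_M$ a functor. Its polarisation is
\[
\Hom(x,y')\oplus B(x,x')\oplus\Hom(x',y)=\Hom((x,y),\D(x',y')),
\]
with $\rho(\xi,a)=(a,\rho\xi,a)$ and $\tau(a,\beta,a')=(\tau\beta,a+a')$. Thus $(M\cA,Q_M)$ is an additive form category. The construction is strictly functorial, and $j(x)=(x,0)$ defines a natural morphism $j:(\cA,Q)\to(M\cA,Q_M)$.
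\end{construction}

The functor $j$ is fully faithful, $Q_Mj=Q$, and $Q_M(0,y)=0$. By Recollection \ref{extension}, $\bK(j)$ is an envelope.

Now let $P=(R,Q,\cN)\in\cH^p$ and $\cA=\Add(R)$. By Lemma \ref{env}, the projection $\bK(\cA,Q)\to\Pi(P)$ extends essentially uniquely to a Poincar\'e functor
\[
e_P:\bK(M\cA,Q_M)\to\Pi(P),
\]
which is again a projection. Its kernel $\cN_M$ is thick and closed under the duality. Put $MP=(M\cA,Q_M,\cN_M)$.

\begin{proposition}\label{MP}
The assignment $P\mapsto MP$ is an endofunctor of $\cH^p$, and $j:P\to MP$ is a natural transformation inverted by $\Pi$.
\end{proposition}
\begin{proof}
For $f:P\to P'$ in $\cH^p$, the Poincar\'e functors $e_{P'}\circ\bK(Mf)$ and $\Pi(f)\circ e_P$ agree after composition with $\bK(j)$. They are therefore equivalent, so $Mf$ carries $\cN_M$ into $\cN'_M$. As $e_P$ is a projection, it induces an equivalence $\Pi(MP)\to\Pi(P)$ in $\Cat^h$. This is left inverse to $\Pi(j)$. Hence $\Pi(j)$ is an equivalence in $\Cat^h$, and so in $\Cat^h_\Z$.
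\end{proof}

\subsection{From additive categories to chain complexes}
For $\cE\in\Form$, the localisation $\gamma$ extends to an exact functor $t:\Kb(\cE)\to L_w(\cE)$. Write $\cN_\cE$ for its kernel, and $a(\cE)=(\cE,Q,\cN_\cE)$.

\begin{lemma}\label{a}
The natural map $\bK(\cE,Q)\to(L_w(\cE),\mathbf RQ)$ is a projection. Consequently $a$ is a functor $\Form\to\cH^p$, and
\[
\bL:=\Pi a:\Form\to\Cat^p_\Z
\]
lifts the derived Poincar\'e category functor.
\end{lemma}
\begin{proof}
By Theorem \ref{MS}(i), exact functors out of $L_w(\cE)$ are the additive functors on $\cE$ which send conflations to cofibre sequences and acyclic objects to zero. So $t$ is the Verdier quotient by the acyclic objects and the conflations, viewed as complexes. For a quadratic functor $\Psi$ on $L_w(\cE)$, maps $t_!\widehat Q\to\Psi$ correspond to maps $HQ\to\gamma^*\Psi$, by Recollection \ref{extension}. By Theorem \ref{MS}(ii), this is the universal property of $\mathbf RQ$.
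\end{proof}

\begin{lemma}\label{chain}
Let $\cA$ be an exact form category. Let $\cN\subset\Kb(\cA)$ be a thick subcategory which is closed under $\D$ and contains the conflations and the cones of the maps $\eta_x$. Give $\Chb(\cA)$ the degreewise conflations, the functor $Q_\ch$, and as weak equivalences the maps with cone in $\cN$. This defines an object $\Ch(\cA,\cN)$ of $\Form$. The inclusion in degree zero,
\[
(\cA,Q,\cN)\to a\Ch(\cA,\cN),
\]
is inverted by $\Pi$.
\end{lemma}
\begin{proof}
The total complex of a degreewise conflation has a finite filtration by shifts of conflations of $\cA$. Hence degreewise conflations become cofibre sequences in $\Kb(\cA)/\cN$. It follows that weak equivalences are stable under pushout along inflations and pullback along deflations. Their other axioms follow from thickness. A similar filtration shows that $\eta$ is a weak equivalence on every bounded complex. The complicial structure is the usual tensor product.

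The definition of $Q_\ch$ involves only $Q$, $B$, $\sigma$ and $\rho$. So $Q_\ch$ is the restriction of $(Q_M)_\ch$ along $\Chb(j)$, for $j:\cA\to M\cA$ as in Construction \ref{M}. In particular it is quadratic, with polarisation $\Hom(-,\D-)$.

To check \eqref{lex}, let $X\rightarrowtail Y\twoheadrightarrow Z$ be a degreewise conflation, and let $(\xi,\varphi)\in Q_\ch(Y)$ lie in the kernel of the last map. By exactness of $\D$, the map $\varphi$ descends uniquely to a symmetric chain map $\bar\varphi:Z\to\D Z$. By \eqref{lex} for $Q$, the form $\xi$ descends uniquely to some $\bar\xi\in Q(Z_0)$. The equations $d_1^\bullet\bar\xi=0$ and $\rho\bar\xi=\bar\varphi_0$ hold because restriction along deflations is injective. Thus $\Ch(\cA,\cN)\in\Form$.

The localisation of $\Ch(\cA,\cN)$ is $\Kb(\cA)/\cN$. By Lemma \ref{a} and Theorem \ref{MS}(ii), it remains to show that $HQ\to(P_2Q_\ch^{\Delta^\bullet})|_\cA$ is an equivalence. For $M\cA$ this is Theorem \ref{MS}(iii). It follows for $\cA$, since both $(-)^{\Delta^\bullet}$ and $P_2$ commute with restriction along $\Chb(j)$.
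\end{proof}

\subsection{Comparing the two homotopy theories}
\begin{theorem}\label{main}
The functor $\bL:\Form\to\Cat^p_\Z$ is a presentation. In particular it induces an equivalence $\Form[W^{-1}]\simeq\Mod_\cZ(\Cat^p)$.
\end{theorem}
\begin{proof}
Define $b:\cH^p\to\Form$ by $b(P)=\Ch(M\cA,\cN_M)$, using the split exact structure on $M\cA$. By Proposition \ref{MP} and Lemma \ref{chain}, the natural maps $P\to MP\to ab(P)$ are inverted by $\Pi$. Hence $\bL b\simeq\Pi$.

Let $\cE\in\Form$, and write $\cE^\oplus$ for $\cE$ with the split exact structure. Lemma \ref{chain} applies to $(\cE,\cN_\cE)$ and to $(\cE^\oplus,\cN_\cE)$. We obtain a strictly natural zig-zag of exact form functors
\[
\cE\longrightarrow\Ch(\cE,\cN_\cE)\longleftarrow\Ch(\cE^\oplus,\cN_\cE)\longrightarrow ba(\cE).
\]
These are the inclusion in degree zero, the identity functor, and the functor induced by $j$. Each preserves weak equivalences, and each induces an equivalence of derived hermitian categories by Lemma \ref{chain} and Proposition \ref{MP}.

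The first two functors commute with the dualities. The duality compatibility of the third becomes the duality comparison map of an equivalence of Poincar\'e categories, so its cone lies in $\cN_M$. All three are therefore nonsingular, and the zig-zag lies in $\Form$. The theorem follows from \eqref{Hp} and Lemma \ref{pres}.
\end{proof}

\begin{proof}[Proof of the corollary to Theorem \ref{thm1}]
Lemma \ref{a} shows that (i) implies (ii). If $X$ is a $\cZ$-module, then $X\simeq\Pi(P)$ for some $P\in\cH^p$, by \eqref{Hp}, and the projection $e_P$ gives (iii). Lemma \ref{chain} shows that (iii) implies (i).
\end{proof}

\begin{example}\label{examples}
The forgetful functor from Poincar\'e categories to stable categories with perfect duality is symmetric monoidal. Its right and left adjoints are the homotopy symmetric and homotopy quadratic structures \cite[\S\S5.2, 7.2]{CD23}. The right adjoint is lax symmetric monoidal. The left adjoint is fully faithful, with image the tensor ideal of Poincar\'e categories with zero linear part. Both therefore carry modules over $(\Dp(\Z),(-)^\vee)$ to $\cZ$-modules. In particular, the perfect complexes on a derived scheme or stack, with the duality given by a shifted line bundle and with either structure, have a model in $\Form$.
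\end{example}

\section{Operations on Grothendieck-Witt spectra}\label{spectra}
\subsection{The universal property of the classical spectrum}
By Theorem \ref{main}, a functor $F:\Form\to\Sp$ inverting $W$ is the same as a functor on $\Cat^p_\Z$, and likewise for natural transformations. Call $F$ \emph{additive} if it inverts $W$ and sends each sequence of $\cZ$-modules which is a split Poincar\'e-Verdier sequence to a fibre sequence. By Theorem \ref{MS}(iv), Schlichting's functor $\GW$ is the restriction of the Poincar\'e-categorical one along $U:\Cat^p_\Z\to\Cat^p$. In particular it is additive.

\begin{theorem}\label{operations}
For every additive functor $F:\Form\to\Sp$, restriction to nondegenerate forms and evaluation at the unit form give equivalences
\[
\nat(\GW,F)\xrightarrow{\simeq}\nat(\Sigma^\infty_+\Pn U,F)\xrightarrow{\simeq}F(\cZ).
\]
In particular $\nat(\GW,\GW)\simeq\GW(\cZ)$. Moreover,
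\[
\GW_0(\cZ)\cong\{(p,q,n)\in\Z^3\mid n\equiv p-q\bmod8\}.
\]
\end{theorem}
\begin{proof}
The adjunction $\cZ\otimes-\dashv U$ gives $\nat(GU,F)\simeq\nat(G,F(\cZ\otimes-))$ for every $G:\Cat^p\to\Sp$.

We claim that $\cZ\otimes-$ preserves split Poincar\'e-Verdier sequences. It preserves cofibres, and on underlying stable categories it preserves adjunctions and their units. So it remains to see that the quadratic functor on the first term is still the restriction of that on the second. This can be checked on polarisations and linear parts, where it follows from Recollection \ref{CDH}.

Thus $F(\cZ\otimes-)$ is an additive functor on $\Cat^p$. The map $\Sigma^\infty_+\Pn\to\GW$ is initial among maps to additive functors \cite[\S4.2]{CD25}, and $\Pn$ is corepresented by the unit. This gives both equivalences.

By \cite[Th.\ 2]{MS24} and \cite{Sch21}, $\GW_0(\cZ)$ is the Grothendieck group of unimodular lattices with a characteristic vector $c$. Send such a lattice to $(p,q,c^2)$, where $(p,q)$ is its signature. The congruence $c^2\equiv p-q\bmod 8$ is van der Blij's lemma. The rank one lattices give $(1,0,1)$, $(0,1,-1)$ and $(1,0,9)$, which generate the target.

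Suppose that two lattices have the same invariants. Add to each of them $\langle1,1,-1,-1\rangle$, with characteristic vector $(1,1,1,1)$. They become odd and indefinite of the same signature, hence isometric. Their characteristic vectors become primitive, and have the same square. Since now $p,q\ge2$, these vectors lie in one orbit of the orthogonal group by Wall's theorem \cite{Wal62}. This proves injectivity.
\end{proof}

Tensoring with a Poincar\'e object of $\cZ$ is a natural endomorphism of $\GW$, and it sends the unit to the class of that object. This completes the proof of Theorem \ref{thm2}. The first equivalence of Theorem \ref{operations} also shows that the space of natural comparison maps as in Theorem \ref{MS}(iv), extending the given equivalence of spaces of forms, is contractible.

\appendix
\section{Presentations of $\infty$-categories}\label{app}
\subsection{Formal properties}
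Let $F:\cC\to\cX$ be a functor and $K$ a finite poset. Write $N_K(\cC)$ for the classifying space of the subcategory of $\Fun(K,\cC)$ consisting of the natural transformations inverted by $F$. Classifying spaces commute with base change along maps of spaces. So $F$ is a presentation if and only if
\[
N_K(\cC)\to\Fun(K,\cX)^\simeq
\]
is an equivalence for every $K$. This is a strengthening of the hypothesis of Hinich's key lemma \cite[\S1.3]{Hin16}.

\begin{lemma}\label{pres}
\leavevmode
\begin{enumerate}
\item A presentation is the localisation at the morphisms which it inverts.
\item Presentations are stable under pullback and composition.
\item Let $F:\cC\to\cX$ be a presentation and $F':\cC'\to\cX$ a functor. Suppose given $u:\cC'\to\cC$ and $v:\cC\to\cC'$ with $Fu\simeq F'$ and $F'v\simeq F$. If $vu$ is joined to the identity by a zig-zag of natural transformations inverted by $F'$, then $F'$ is a presentation.
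\end{enumerate}
\end{lemma}
\begin{proof}
The simplicial space $[n]\mapsto N_{[n]}(\cC)$ is the Rezk nerve, whose associated $\infty$-category is the localisation \cite{MG19}. This proves (i).

Stability under pullback is clear. If $F$ is a presentation, then so is $\Fun(K,F)$, because products of finite posets are finite posets. For a second presentation $G$, each fibre of $\Fun(K,GF)$ maps to a fibre of $\Fun(K,G)$ by a pullback of $\Fun(K,F)$. By (i), this map is an equivalence on classifying spaces. This proves (ii).

In (iii), the map $N_K(v)$ has a left inverse because $F'v$ is a presentation. It has a right inverse because $N_K(vu)\simeq1$. It is therefore an equivalence, and hence so is $N_K(\cC')\to\Fun(K,\cX)^\simeq$.
\end{proof}

\subsection{Rectification}
We use the rigidification of homotopy algebras, due to Badzioch and Bergner, in the following form.

\begin{lemma}\label{rectify}
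Let $\cV$ be a many-sorted finitary variety of algebras. Let $\cX$ be an $\infty$-category with sifted colimits, equipped with a jointly conservative family of functors $\mathrm{ev}_s$ to spaces, indexed by the sorts and preserving sifted colimits. Let $h:\cV\to\cX$ commute with evaluation at each sort. Suppose that $h$ sends the free algebra on generators of sorts $s_1,\dots,s_r$ to an object which corepresents $\prod_a\mathrm{ev}_{s_a}$ by means of these generators. Then the functor
\[
s\cV\to\cX,\qquad V_\bullet\mapsto|hV_\bullet|
\]
has weakly contractible fibres.
\end{lemma}
\begin{proof}
The model category $s\cV$ presents the free sifted cocompletion $\cP_\Sigma(\cV_0)$ of the category $\cV_0$ of finitely generated free algebras \cite[\S5.5.9]{HTT}. Our functor inverts weak equivalences, and the induced functor $\bar h:\cP_\Sigma(\cV_0)\to\cX$ commutes with evaluation. Hence $\bar h$ preserves sifted colimits.

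By hypothesis $\bar h$ is fully faithful on $\cV_0$, and maps out of the objects of $h(\cV_0)$ commute with sifted colimits. So $\bar h$ is fully faithful. Its right adjoint $X\mapsto\Map(h(-),X)$ is conservative, and so $\bar h$ is an equivalence. Finally, the classifying space of the weak equivalences of a model category is the core of its localisation \cite[Cor.\ 7.6.9]{Cis19}. This is the claim.
\end{proof}

\end{document}
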